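\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}

\title{Translation Pseudo-Ovals, Semifields, and Binary MRD Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

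\begin{document}

\begin{abstract}
All known pseudo-ovals are elementary, that is, obtained from plane ovals by field reduction. In odd characteristic, one Desarguesian projection forces a pseudo-oval to be elementary. We prove the same in characteristic two for all translation pseudo-ovals, in every dimension and over every base field, and for every pseudo-oval in which the center of the projection is moved by an elation. We also show that translation pseudo-hyperovals correspond to binary $n\times n$ MRD codes of minimum distance $n-1$, and that the elementary ones correspond to Gabidulin codes. It follows that all translation pseudo-ovals of even order at most $64$ are elementary. The results are partial: we do not decide whether non-elementary pseudo-ovals exist.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

A pseudo-oval is a set of $q^m+1$ subspaces of dimension $m$ in $\F_q^{3m}$, any three of which span the whole space. These objects were introduced by Thas~\cite{thas71} and are equivalent to translation generalized quadrangles of order $q^m$; see~\cite[Chapter 8]{fgq}. Every oval of the Desarguesian plane of order $q^m$ gives a pseudo-oval by field reduction. Such examples are called \emph{elementary}, and it is a long-standing question whether there are others.

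Projecting a pseudo-oval from one of its elements produces a spread, and the element is called \emph{regular} if this spread is Desarguesian. Casse, Thas and Wild~\cite{ctw} proved that, for odd $q$, a pseudo-oval with one regular element is elementary. Their theorem rests on Segre's classification of ovals, which has no counterpart in even characteristic. For even $q$, Rottey and Van de Voorde~\cite{rv} proved that a pseudo-oval is elementary if \emph{all} its elements are regular, $m$ is prime and $q>2$. See also Thas~\cite{thas19}.

In this paper we obtain the even analogue of the Casse--Thas--Wild theorem for \emph{translation} pseudo-ovals, with no restriction on $m$ or $q$; see Theorem~\ref{thm:main}. Part of the argument needs only a single elation, and therefore applies to other pseudo-ovals as well; see Theorem~\ref{thm:kernel}.

The method is to encode the pseudo-oval in a tensor of format $n\times n\times 2n$ over $\F_2$, where $2^n=q^m$. Sliced in one direction, the tensor gives the elements of the pseudo-oval. Sliced in another, it gives a maximum rank distance (MRD) code of minimum distance $n-1$. Sheekey~\cite{sheekey} proved that such a code is the sum of two semifield spread sets, and asked whether all MRD codes of this minimum distance are already known. We show that the binary case of his question is equivalent to the existence problem for non-elementary translation pseudo-ovals; see Corollary~\ref{cor:equiv}. We do not settle either problem in full.

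\subsection*{Outline}
Section~\ref{sec:prelim} states the problems and the results that we quote. Section~\ref{sec:corr} sets up the correspondence with MRD codes. Section~\ref{sec:regular} contains the main theorems and describes what remains open. Section~\ref{sec:odd} briefly treats odd characteristic.

\medskip

\section{Pseudo-Ovals and Rank-Metric Codes}\label{sec:prelim}

This section introduces the two families of objects that we compare.

\begin{notation}
We let $p$ be a prime, $n\ge2$ an integer, and $V$ a vector space of dimension $3n$ over $\F_p$. Subspaces, dimensions and linear maps are taken over $\F_p$. The \textbf{kernel} $\mK(\mathcal S)$ of a set $\mathcal S$ of subspaces is the ring of endomorphisms of the ambient space that map each member of $\mathcal S$ into itself.
\end{notation}

\subsection{Pseudo-Ovals}

A \textbf{spread} of a $2n$-dimensional space is a set of $p^n+1$ pairwise complementary subspaces of dimension $n$. Its kernel is a field with at most $p^n$ elements~\cite{andre}. The spread is \textbf{Desarguesian} if equality holds.

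\begin{definition}
A \textbf{pseudo-oval} (respectively, \textbf{pseudo-hyperoval}) of \textbf{order} $p^n$ is a set $\mO$ of $p^n+1$ (respectively, $p^n+2$) subspaces of $V$ of dimension $n$, any three of which span $V$. It is \textbf{elementary} if $\mK(\mO)$ is a field of order $p^n$.
\end{definition}

We will use the following facts; see~\cite{thas71} and~\cite[Chapter 8]{fgq}. Each element $X$ of a pseudo-oval $\mO$ lies in a unique $2n$-dimensional \textbf{tangent space} $T_X$ that meets all other elements trivially. The set
\[
\Delta_X:=\{(X+Z)/X \mid Z\in\mO,\ Z\ne X\}\cup\{T_X/X\}
\]
is a spread of $V/X$. If $p=2$, the tangent spaces share an $n$-dimensional subspace, the \textbf{nucleus}, and adjoining it to $\mO$ gives a pseudo-hyperoval $\mH$. We then have $\Delta_X=\{(X+Z)/X\mid Z\in\mH,\ Z\neq X\}$, and this formula defines $\Delta_X$ for any element of a pseudo-hyperoval. We call $X$ \textbf{regular} if $\Delta_X$ is Desarguesian.

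\begin{remark}\label{rem:kernel}
Let $\mO$ be a pseudo-oval or a pseudo-hyperoval, and let $X\in\mO$. An element of $\mK(\mO)$ that maps $V$ into $X$ vanishes on every $Z\ne X$, and is therefore zero. Hence $\mK(\mO)$ acts faithfully on $V/X$. In fact, $\mK(\mO)$ is a field that embeds in this way into $\mK(\Delta_X)$. This is immediate for pseudo-hyperovals, and is contained in~\cite[Chapter 8]{fgq} for pseudo-ovals. In particular, all elements of an elementary $\mO$ are regular.

If $\mO$ consists of $\F_q$-subspaces, then $\mK(\mO)$ and $\mK(\Delta_X)$ contain $\F_q$. Thus nothing is lost by working over the prime field.
\end{remark}

\begin{problem}\label{pb:A}
Is every pseudo-oval elementary?
\end{problem}

The next definition extends the notion of a translation oval.

\begin{definition}\label{def:transl}
Let $p=2$ and let $\mH$ be a pseudo-hyperoval. An \textbf{elation} of $\mH$ is an involution in $\GL(V)$ that preserves $\mH$ and whose fixed space has dimension $2n$.

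We call $\mH$ a \textbf{translation pseudo-hyperoval} with \textbf{special elements} $W_1\neq W_2$ if a subgroup of $\GL(V)$ preserves $\mH$, fixes $W_1+W_2$ pointwise, and is transitive on $\mH\setminus\{W_1,W_2\}$. A pseudo-oval of even order is a \textbf{translation pseudo-oval} if it is contained in such an $\mH$.
\end{definition}

\subsection{Binary MRD Codes}

We view matrices as bilinear forms.

\begin{definition}
Let $S$ and $X$ be $n$-dimensional spaces over $\F_2$. A space $\mC$ of bilinear forms $S\times X\to\F_2$ is an \textbf{MRD code of minimum distance $d$} if $\dim\mC=n(n-d+1)$ and all its non-zero elements have rank at least $d$. Two codes are \textbf{equivalent} if they correspond under linear isomorphisms of the two factors.
\end{definition}

For $d=n$, these codes are the spread sets of semifields of order $2^n$. For $d=n-1$, the known examples are the following ones; see~\cite[Section 2]{sheekey}.

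\begin{notation}
We let $K=\F_{2^n}$, with absolute trace $\Tr$. For a generator $\sigma$ of $\mathrm{Aut}(K)$, put
\[
\mG_\sigma:=\{(s,x)\mapsto\Tr((as+bs^\sigma)x)\mid a,b\in K\}.
\]
A code is called \textbf{Gabidulin} if it is equivalent to some $\mG_\sigma$. The transpose of $\mG_\sigma$ is $\mG_{\sigma^{-1}}$, so this class is closed under transposition.
\end{notation}

\begin{problem}[binary case of a question in {\cite[Section 7]{sheekey}}]\label{pb:B}
Is every binary MRD code of minimum distance $n-1$ Gabidulin?
\end{problem}

Our proofs rely on two known results.

\begin{theorem}[Sheekey~\cite{sheekey}]\label{thm:sheekey}
Let $\mC$ be a binary MRD code of minimum distance $n-1$.
\begin{enumerate}
\item We have $\mC=\mC_1\oplus\mC_2$ for two MRD codes $\mC_1,\mC_2$ of minimum distance $n$.
\item If $n\le6$, then $\mC$ is Gabidulin. (This part was proved by computer.)
\end{enumerate}
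\end{theorem}

\begin{theorem}[Payne~\cite{payne}]\label{thm:payne}
Let $f:K\to K$ be an additive bijection such that $s\mapsto f(s)/s$ is injective on $K^\times$. Then $f(s)=bs^\sigma$ for some $b\in K^\times$ and some generator $\sigma$ of $\mathrm{Aut}(K)$.
\end{theorem}

\medskip

\section{Translation Pseudo-Hyperovals and MRD Codes}\label{sec:corr}

In this section and the next one we take $p=2$. We show that the two families of Section~\ref{sec:prelim} are described by the same tensors. A related subject, translation hyperovals \emph{inside} semifield planes, is studied by Allen and Sheekey in~\cite{as}.

\begin{definition}
Let $S$, $X$ and $W$ have dimensions $n$, $n$ and $2n$. A bilinear map $\beta:S\times X\to W$ is \textbf{admissible} if
\[
\beta(s,X)+\beta(s',X)=W\quad\text{for all distinct non-zero }s,s'\in S.
\]
For any bilinear $\beta:S\times X\to W$ we let
\[
\mC(\beta):=\{\lambda\circ\beta\mid\lambda\in W^*\},\qquad
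X_s:=\{(x,\beta(s,x))\mid x\in X\}\le X\oplus W .
\]
\end{definition}

If $\beta$ is admissible, then the spaces $\beta(s,X)$ with $s\ne0$ are pairwise complementary and have dimension $n$.

\begin{lemma}\label{lem:slices}
The following are equivalent for a bilinear map $\beta:S\times X\to W$.
\begin{enumerate}
\item The map $\beta$ is admissible.
\item We have $X_r+X_s+X_t=X\oplus W$ for all distinct $r,s,t\in S$.
\item The space $\mC(\beta)$ is an MRD code of minimum distance $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements are equivalent because
\begin{equation}\label{eq:three}
X_r+X_s+X_t=X_r\oplus\big(\beta(s+r,X)+\beta(t+r,X)\big).
\end{equation}
Next, a functional $\lambda\in W^*$ vanishes on $\beta(s,X)+\beta(s',X)$ if and only if $s$ and $s'$ lie in the left radical of $\lambda\circ\beta$. Over $\F_2$, distinct non-zero vectors are independent. Hence $\beta$ is admissible if and only if $\lambda\circ\beta$ has rank at least $n-1$ for every $\lambda\ne0$. As $n\ge2$, this is statement~(3).
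\end{proof}

Every $2n$-dimensional space $\mC$ of forms equals $\mC(\beta)$ for the evaluation map $\beta:S\times X\to\mC^*$. Moreover, $\mC$ determines $\beta$ up to an isomorphism of $W$.

\begin{theorem}\label{thm:corr}
Let $\beta$ be admissible. There is a unique pair $\{W_1,W_2\}$ of subspaces of $W$ such that
\[
\mH(\beta):=\{X_s\mid s\in S\}\cup\{W_1,W_2\}
\]
is a pseudo-hyperoval. It is a translation pseudo-hyperoval with special elements $W_1,W_2$. Conversely, every translation pseudo-hyperoval, with its special elements, is of this form.
\end{theorem}

\begin{proof}
Write $\mC(\beta)=\mC_1\oplus\mC_2$ as in Theorem~\ref{thm:sheekey}. Identify $W^*$ with $\mC(\beta)$ and let $W_i\le W$ be the annihilator of $\mC_i$. Then $W=W_1\oplus W_2$. The non-zero forms in $\mC_i$ are non-degenerate, so
\begin{equation}\label{eq:special}
W=W_i\oplus\beta(s,X)\quad\text{for }s\ne0\text{ and }i=1,2.
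\end{equation}
Therefore the triples $\{X_r,X_s,W_i\}$ and $\{X_r,W_1,W_2\}$ span $X\oplus W$. The remaining triples do so by Lemma~\ref{lem:slices}.

Exactly $2(2^n-1)$ vectors of $W$ are not values of $\beta$. For any pair that completes the $X_s$ to a pseudo-hyperoval, these vectors must be the non-zero elements of $W_1\cup W_2$. A subspace contained in a union of two subspaces lies in one of them, and uniqueness follows. The maps
\begin{equation}\label{eq:gs}
g_s:(x,w)\mapsto(x,w+\beta(s,x)),\qquad s\in S,
\end{equation}
form a group with the properties required in Definition~\ref{def:transl}.

Conversely, let $\mH$ be a translation pseudo-hyperoval with group $G$. Put $W=W_1+W_2$ and choose a non-special element $X$, so that $V=X\oplus W$. Let $g\in G$. It fixes $W_1$ and $W_2$, and acts on $V/W_1$ as a collineation of the spread $\Delta_{W_1}$ that fixes the member $W/W_1$ pointwise.

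We claim that the elements of $G$ acting trivially on $V/W$ already form a transitive subgroup. First suppose that $g$ fixes $X$. Then $g$ fixes $X+Z=X\oplus((X+Z)\cap W)$ for every $Z\in\mH\setminus\{X\}$. The space $X+Z$ contains no third element of $\mH$, so $g$ fixes $Z$. Taking $Z$ non-special, it is the graph of an injective map $X\to W$, and thus $g=1$. Hence $G$ acts regularly on the non-special elements and has order $2^n$.

Now let $g\ne1$. If $g$ fixed a vector $v\notin W$, then it would fix the member of $\Delta_{W_1}$ containing $v+W_1$, and hence a non-special element. The same argument shows that $g$ fixes no vector of $V/W_1$ outside $W/W_1$. Let $h\in\GL(X)$ be the map induced by $g$ on $V/W\cong X$. In coordinates $V/W_1=X\oplus W_2$, the members of $\Delta_{W_1}$ other than $W_2$ are graphs of linear maps $M:X\to W_2$. The element $g$ acts as $(x,y)\mapsto(hx,y+Ax)$, and so it sends $M$ to $(M+A)h^{-1}$. In particular, right multiplication by $h^{-1}$ permutes the differences $M-M'$.

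As $G$ is a $2$-group, it fixes a non-zero vector $x_0\in V/W\cong X$. Let $x\in X$ be arbitrary, and consider the projective plane defined by $\Delta_{W_1}$. The collineation $g$ has the axis $W_2$, and hence it has a center. The order of a homology divides $2^n-1$, so this center lies on the axis. Since $g$ fixes the line at infinity, which is not the axis, the center is the point at infinity of $W_2$. Therefore $g$ fixes every line $x+W_2$, that is, $h=1$. This proves the claim for the whole group $G$.

It follows that $g(x,w)=(x,w+\beta(g,x))$, where $g\mapsto\beta(g,\cdot)$ is an injective homomorphism $G\to\mathrm{Hom}(X,W)$. Thus $S:=G$ is an $n$-dimensional vector space, $\beta$ is bilinear, and the non-special elements are the $X_s$. By Lemma~\ref{lem:slices}, $\beta$ is admissible.
\end{proof}

\begin{example}\label{ex:gab}
Let $\beta_\sigma:K\times K\to K^2$ be given by $\beta_\sigma(s,x)=(sx,s^\sigma x)$. Then $\mC(\beta_\sigma)=\mG_\sigma$, and $\mH(\beta_\sigma)$ is the elementary pseudo-hyperoval
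\[
\mH_\sigma:=\{K(1,s,s^\sigma)\mid s\in K\}\cup\{K(0,1,0),\,K(0,0,1)\}.
\]
\end{example}

\medskip

\section{Pseudo-Hyperovals with One Regular Element}\label{sec:regular}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mH=\mH(\beta)$ be a translation pseudo-hyperoval. The following are equivalent.
\begin{enumerate}
\item At least one element of $\mH$ is regular.
\item The pseudo-hyperoval $\mH$ is elementary.
\item The code $\mC(\beta)$ is Gabidulin.
\item A linear isomorphism maps $\mH$ onto $\mH_\sigma$ for some generator $\sigma$ of $\mathrm{Aut}(K)$.
\end{enumerate}
\end{theorem}

Special and non-special elements need different arguments, which we give in separate subsections.

\subsection{Elements Moved by an Elation}

The first result does not require a translation group.

\begin{theorem}\label{thm:kernel}
Let $\mH$ be any pseudo-hyperoval, let $g$ be an elation of $\mH$, and let $X\in\mH$ satisfy $gX\ne X$. Then the embedding $\mK(\mH)\to\mK(\Delta_X)$ is an isomorphism. In particular, if $X$ is regular then $\mH$ is elementary.
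\end{theorem}

\begin{proof}
Let $W$ be the fixed space of $g$. We have $X\cap W\le X\cap gX=0$, and therefore
\[
V=X\oplus W=gX\oplus W.
\]
Identifying $V/X$ with $W$, the spread $\Delta_X$ consists of the spaces $W_Z:=(X+Z)\cap W$ for $Z\ne X$. The map $g-1$ takes values in $W$, since $g^2=1$. Its restriction to $X$ is thus an isomorphism $\gamma:X\to W_{gX}$.

Let $\lambda\in\mK(\Delta_X)$, viewed as an endomorphism of $W$. Extend it to $V$ by
\[
\tilde\lambda(x+w):=\gamma^{-1}\lambda\gamma(x)+\lambda(w)\qquad(x\in X,\ w\in W).
\]
Then $\tilde\lambda$ preserves $X$ and $gX=\{x+\gamma(x)\mid x\in X\}$. Let $Z\in\mH\setminus\{X,gX\}$. We have
\[
X+Z=X\oplus W_Z,\qquad gX+Z=g(X+gZ)=gX\oplus W_{gZ},
\]
so $\tilde\lambda$ preserves both spaces. The sum $X+gX+Z$ is direct, and hence their intersection is $Z$. This shows that $\tilde\lambda\in\mK(\mH)$. By construction, $\tilde\lambda$ induces $\lambda$ on $V/X$.
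\end{proof}

\subsection{Special Elements}

The special elements are fixed by all the maps~\eqref{eq:gs}, so Theorem~\ref{thm:kernel} does not reach them. Here we use the code.

\begin{proposition}\label{prop:special}
Let $\beta$ be admissible. If a special element of $\mH(\beta)$ is regular, then $\mC(\beta)$ is Gabidulin.
\end{proposition}

\begin{proof}
We keep the notation of the first part of the proof of Theorem~\ref{thm:corr}, and assume that $W_1$ is regular. Let $\beta_1:S\times X\to W/W_1$ be the reduction of $\beta$. The spread $\Delta_{W_1}$ of $X\oplus W/W_1$ consists of $W/W_1$ and of the graphs of the maps $\beta_1(s,\cdot)$.

The kernel of this spread is a copy of $K$. Over it, $X$ and $W/W_1$ are one-dimensional and each $\beta_1(s,\cdot)$ is linear. By~\eqref{eq:special}, the map $s\mapsto\beta_1(s,\cdot)$ is injective. We may therefore identify $S$, $X$ and $W/W_1$ with $K$ in such a way that $\beta_1(s,x)=sx$. Then
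\[
\mC_1=\{(s,x)\mapsto\Tr(asx)\mid a\in K\}.
\]

Every non-zero element of $\mC_2$ has the form $\Tr(f(s)x)$ for an additive bijection $f$ of $K$. Suppose that $f(s)/s=f(s')/s'=a$ for distinct $s,s'\in K^\times$. Then $(t,x)\mapsto\Tr((f(t)+at)x)$ is a non-zero element of $\mC_1\oplus\mC_2$ of rank at most $n-2$, which is impossible. By Theorem~\ref{thm:payne}, we have $f(s)=bs^\sigma$, where $b$ and $\sigma$ may depend on $f$.

Distinct automorphisms of $K$ are linearly independent over $K$. Hence a sum of two monomials with different automorphisms is neither zero nor a monomial. Since $\mC_2$ is closed under addition, $\sigma$ does not depend on $f$. Finally, $|\mC_2|=2^n$ shows that every $b\in K$ occurs, and so $\mC(\beta)=\mG_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The code determines $\beta$ up to an isomorphism of $W$, and $\beta$ determines $\mH(\beta)$. Thus (3) implies (4) by Example~\ref{ex:gab}. Clearly (4) implies (2), and (2) implies (1) by Remark~\ref{rem:kernel}.

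Now assume (1). If the regular element is not special, then it is moved by the elations $g_s$ with $s\ne0$. By Theorem~\ref{thm:kernel}, $\mH$ is elementary, and so all its elements are regular. In either case some special element is regular, and Proposition~\ref{prop:special} gives~(3).
\end{proof}

\subsection{Consequences and Comparisons}

Theorems~\ref{thm:corr} and~\ref{thm:main} identify Problem~\ref{pb:B} with a case of Problem~\ref{pb:A}.

\begin{corollary}\label{cor:equiv}
For each $n\ge2$, a non-elementary translation pseudo-oval of order $2^n$ exists if and only if there is a binary $n\times n$ MRD code of minimum distance $n-1$ that is not Gabidulin.
\end{corollary}

\begin{proof}
By the two theorems, it suffices to check that a pseudo-oval $\mO$ and its pseudo-hyperoval have the same kernel. A non-zero element of the field $\mK(\mO)$ is invertible and fixes every element of $\mO$. It therefore fixes the tangent spaces and the nucleus.
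\end{proof}

Combining this with Theorem~\ref{thm:sheekey}(2) gives a classification that needs no regularity assumption.

\begin{corollary}\label{cor:small}
For $n\le6$, every translation pseudo-hyperoval of order $2^n$ is isomorphic to some $\mH_\sigma$.
\end{corollary}

We close the section by comparing these results with the literature.
\begin{enumerate}
\item The theorem of~\cite{rv} assumes no symmetry, but requires all elements to be regular, a base field $\F_q$ with $q>2$, and prime dimension over $\F_q$. Theorem~\ref{thm:kernel} requires one regular element and one elation moving it. Neither result contains the other.
\item Theorem~\ref{thm:main} is the exact analogue of the Casse--Thas--Wild theorem within the class of translation pseudo-ovals. We do not know whether the translation hypothesis can be dropped.
\item We do not answer Problem~\ref{pb:B} for $n\ge7$. Our results show that a counterexample would give a pseudo-hyperoval with $2^n+2$ non-Desarguesian projections, and hence a negative answer to Problem~\ref{pb:A}.
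\end{enumerate}

\medskip

\section{Odd Characteristic}\label{sec:odd}

For comparison, we consider the corresponding symmetry assumption when $p$ is odd. In this case the group law produces a regular element, so the classification follows from~\cite{ctw}. The argument is elementary and we claim no novelty for it.

\begin{proposition}
Let $p$ be odd and let $\mO$ be a pseudo-oval. Let $Z\in\mO$ have tangent space $T$. Suppose that a group $G\le\GL(V)$ preserves $\mO$, acts trivially on $Z$, $T/Z$ and $V/T$, and is transitive on $\mO\setminus\{Z\}$. Then $\mO$ is elementary.
\end{proposition}

\begin{proof}
Choose $X\in\mO\setminus\{Z\}$ and put $Y=T_X\cap T$, so that $V=X\oplus Y\oplus Z$. An element of $G$ that fixes $X$ also fixes $Y$, and is therefore trivial. Thus $|G|=p^n$. Write
\[
g(x,y,z)=(x,\ y+A_gx,\ z+D_gy+B_gx).
\]
Then $A_{gh}=A_g+A_h$ and $B_{gh}=B_g+B_h+D_gA_h$.

For $g\ne1$, the spaces $X$, $gX$ and $Z$ span $V$, so $A_g$ is invertible. Hence $G$ is abelian, and $D_gA_h=D_hA_g$ for all $g,h\in G$. Since $p$ is odd, the elements $X$, $gX$ and $g^{-1}X$ are distinct for $g\neq1$, and so their sum is direct. For $x\in X$ we have
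\[
gx+g^{-1}x-2x=(0,0,D_gA_gx).
\]
It follows that $D_g$ is invertible as well.

Fix $e\ne1$ in $G$. Then $D_g=D_eA_gA_e^{-1}$, and substituting this into $D_gA_h=D_hA_g$ shows that the $p^n$ maps $A_gA_e^{-1}$ commute. They send any non-zero vector of $Y$ to all vectors of $Y$. The algebra they generate is commutative and irreducible, so it is a field of order at most $p^n$ and consists exactly of these maps. Therefore $\Delta_Z$ is Desarguesian. By the Casse--Thas--Wild theorem~\cite{ctw}, a pseudo-oval of odd order with a regular element is elementary.
\end{proof}

\begin{remark}
In characteristic two the maps $D_g$ vanish, by~\eqref{eq:gs}. The commutation relation is then empty, which is why Problem~\ref{pb:B} remains.
\end{remark}

\end{document}
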